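\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp local asymptotics for controlled martingales\\ without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest probability that a controlled martingale in $\R^d$ lies in a fixed ball at time $n$. Armstrong and Zeitouni found its order of magnitude under three hypotheses: bounded steps, reachability, and the existence of a $C^{2,\sigma}$ self-similar solution of the limiting Bellman equation. We obtain asymptotics with relative error $o(1)$ for degenerate controls. Apart from a moment bound whose exponent cannot be lowered, we assume only that the range of each admissible covariance can be hit by some controlled diffusion. For planar control sets, and for isotropic ones in every dimension, this condition is explicit, and it is necessary even for two-sided bounds. The limit profile is almost periodic in $\log n$ in general. For isotropic controls it is stationary, which gives a local limit theorem with no ellipticity.
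\end{abstract}

\section{Introduction}

A controller builds a martingale in $\R^d$, starting at $x$ and drawing each increment from a law chosen adaptively in a fixed set $\cP$ of centered laws. How likely can it be that the martingale lies in the closed ball $\overline B_\delta$ at time $n$? We denote the optimal probability by $w(x,n)$ and study it as $n\to\infty$.

The answer is not the one suggested by the local central limit theorem. Even for $d=1$, with variances bounded above and below, $w(0,n)$ can decay like an arbitrarily small power of $n$; see \cite{GPZ} and also \cite{A}. The explanation comes from the Bellman equation
\begin{equation}\label{e.pde}
\partial_tu+F(D^2u)=0,\qquad F(M):=-\tfrac12\max_{A\in\cA}\Tr(AM),
\end{equation}
where $\cA$ is the closed convex hull of the covariances of the laws in $\cP$. When $F$ is uniformly elliptic, Armstrong and Trokhimtchouk \cite{AT}, extending \cite{KPV}, constructed a positive solution $\Phi(x,t)=t^{-\alpha}\phi(x/\sqrt t)$ which governs the long time behavior of \eqref{e.pde}.

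Armstrong and Zeitouni \cite[Theorem 2.7]{AZ} proved that $w/\Phi$ stays between two positive constants in the region $|x|\lesssim\sqrt n$. They assume that the steps are bounded, that $w$ satisfies a reachability condition, and that $\Phi$ exists and has Gaussian decay in $C^{2,\sigma}$. They verify the last hypothesis in the uniformly elliptic case, by the Evans--Krylov theorem, and in one degenerate example where $\Phi$ is a Gaussian. That example was treated independently by Lee, Peres and Smart \cite{LPS}. It is also suggested in \cite{AZ} that $w/\Phi$ converges, at least under uniform ellipticity. For other degenerate operators, explicit self-similar solutions are known in special cases \cite{AB,LL}.

This paper treats degenerate control sets. A singular covariance $A$ lets the controller keep the process in the range of $A$. Our structural assumption is that each such subspace can also be reached from outside. Under this assumption we construct $\Phi$, which need not be differentiable, and determine $w$ up to a factor $1+o(1)$. Reachability is proved rather than assumed, and boundedness of the steps is replaced by a moment bound of any order $p>\max\{2,2\alpha\}$.

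The main result is Theorem~\ref{t.main}; we first state two corollaries. We call $\cP$ \emph{nonlattice} if the differences of its possible steps generate a dense subgroup of $\R^d$. We call $\cA$ \emph{isotropic} if $O\cA O^t=\cA$ for all orthogonal $O$, which is automatic if $d=1$. We call $\cA$ \emph{exceptional} if it contains $0$ and either
\begin{itemize}
\item $d=2$ and $\cA=\{tA_0:0\le t\le1\}$ for a positive definite $A_0$, or
\item $\cA$ is isotropic and $2\lambda_{\max}(A)\le\Tr A$ for all $A\in\cA$.
\end{itemize}

\begin{corollary}[Planar and isotropic controls]\label{c.dich}
Let $\cP$ be nonlattice, with uniformly bounded steps. Suppose that $d\le2$ or that $\cA$ is isotropic, and let $\delta>0$. Then there is an $\alpha\ge0$ such that
\[
w(x,n)\asymp n^{-\alpha}\quad\text{as $n\to\infty$, uniformly in $|x|\le r\sqrt n$, for each $r>0$,}
\]
if and only if $\cA$ is not exceptional. In that case, for all but countably many $\delta$,
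\[
w(0,n)=\bigl(L(\log n)+o(1)\bigr)n^{-\alpha},
\]
where $L$ is almost periodic and $\inf L>0$. If $\cA$ is isotropic, then $L$ is constant.
\end{corollary}

The second corollary concerns the degenerate example of \cite[Corollary 1.2]{AZ} and \cite{LPS}, where upper bounds of order $n^{-1/2}$ were obtained.

\begin{corollary}[Fixed total variance]\label{c.norm}
Let $0<\lambda<1$, and let $\cP$ consist of all centered laws on $\overline B_1$ with $\E|X|^2=\lambda$. For every $\delta>0$ there is $L=L(d,\lambda,\delta)>0$ such that
\[
\lim_{n\to\infty}\sup_{x\in\R^d}\Bigl|\sqrt n\,w(x,n)-Le^{-|x|^2/(2\lambda n)}\Bigr|=0.
\]
\end{corollary}

We do not know whether the almost periodic dependence on $\log n$ can be nontrivial for some anisotropic degenerate control set.

The results are stated in Section~\ref{s.setup}, where Corollary~\ref{c.norm} is also derived. Section~\ref{s.bounds} proves two-sided bounds from a H\"older continuous profile. Section~\ref{s.reg} gives a regularity estimate for the discrete problem, and Section~\ref{s.main} proves the main theorem. In Section~\ref{s.check} we check the assumption and prove Corollary~\ref{c.dich}.

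\section{Setup and main results}\label{s.setup}

\subsection{Notation and assumptions}

We fix a Borel set $\cP$ of centered laws on $\R^d$ and an exponent $p>2$ with
\[
\sup_{\rho\in\cP}\E_\rho|X|^p<\infty .
\]
Let $\Sigma$ be the union of the supports of these laws. We assume that $\Sigma$ spans $\R^d$, since otherwise the problem is lower dimensional. By convexity, $\cA$ then contains a positive definite matrix $A_0$. We write $\BUC$ for the bounded uniformly continuous functions on $\R^d$. Constants $c,C>0$ may depend on $\cP$ and on parameters that have been fixed, and may change from line to line.

\begin{definition}[The discrete problem]
Set $Tf(x):=\sup_{\rho\in\cP}\E_\rho f(x+X)$. Thus $T^nf(x)$ is the optimal expectation of $f$ after $n$ controlled steps from $x$, and $w(\cdot,n)=T^n\mathbf 1_{\overline B_\delta}$.

Let $H$ be the closed subgroup of $\R^d$ generated by $\Sigma-\Sigma$. Fix $a\in\Sigma$ and an arbitrary coset $\Lambda_0$ of $H$, and put $\Lambda_n:=\Lambda_0-na$.
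\end{definition}

All steps lie in $a+H$, so the values of $T^kf$ on $\Lambda_{n+k}$ depend only on the values of $f$ on $\Lambda_n$. In the nonlattice case $\Lambda_n=\R^d$. Since the laws are centered, $H$ spans $\R^d$. Hence every point of $\R^d$ is within a fixed distance $r_0$ of $H$.

\begin{definition}[The continuous problem]
For $f\in\BUC$ set $S_tf(x):=\max\E f(x+Z_t)$. The maximum is over the laws of continuous martingales with $Z_0=0$ and absolutely continuous bracket satisfying $d\langle Z\rangle_t/dt\in\cA$. We call these laws \emph{admissible}.
\end{definition}

We use the following standard facts \cite{K1,DNS,CIL}. The admissible laws form a weakly compact set, $(S_t)$ is a semigroup on $\BUC$, and $S_tf$ is the unique bounded viscosity solution of \eqref{e.pde} with initial value $f$. Both $T$ and $S_t$ are monotone and sublinear, and they commute with translations and with the addition of constants. In particular $|Tf-Tg|\le T|f-g|$. By the Burkholder inequalities, a controlled displacement over time $t$, discrete or continuous, has $p$th moment at most $Ct^{p/2}$.

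\begin{definition}[Profiles]
A \emph{profile} with exponent $\alpha\ge0$ is a positive H\"older continuous function $\phi$, with $\phi(y)\le Ce^{-|y|}$, such that $\Phi(x,t):=t^{-\alpha}\phi(x/\sqrt t)$ is a viscosity solution of \eqref{e.pde} for $t>0$.
\end{definition}

The constant control $A_0$ shows that $\alpha\le d/2$. Profiles need not be $C^1$. For example, if $\cA$ is the segment joining $I_2$ and $e_1\otimes e_1$, then $e^{-y_1^2/2}\operatorname{erfc}(|y_2|/\sqrt2)$ is a profile with $\alpha=1/2$.

For a subspace $V$ put $\chi_{V,\eps}:=(1-\dist(\cdot,V)/\eps)_+$.

\begin{assumption}[Ranges can be hit]\label{a.N}
If $V$ is the range of a matrix in $\cA$, then
\begin{equation}\label{e.N}
\inf_{\eps>0}\ \inf_{|x|\le1}S_1\chi_{V,\eps}(x)>0.
\end{equation}
\end{assumption}

It suffices to bound $S_t\chi_{V,\eps}$ from below, uniformly in $\eps$, on some ball and for some $t>0$. Indeed, one can first use the control $A_0$ to reach that ball, and then rescale. In particular, the assumption is invariant under linear changes of variables.

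\begin{proposition}\label{p.check}
Assumption~\ref{a.N} holds in each of the following cases:
\begin{enumerate}
\item[(i)] every matrix in $\cA$ has rank at least $d-1$;
\item[(ii)] $\cA$ contains rank one matrices whose ranges span $\R^d$;
\item[(iii)] $d\le2$ or $\cA$ is isotropic, and $\cA$ is not exceptional.
\end{enumerate}
\end{proposition}

\subsection{Sharp asymptotics for the value function}

A \emph{target} is a continuous, compactly supported function $f\ge0$ which does not vanish identically on $\Lambda_0$. Put $\delta_0:=\dist(0,\Lambda_0)$. If $\delta<\delta_0$, then $w(\cdot,n)$ vanishes on $\Lambda_n$.

\begin{theorem}\label{t.main}
Under Assumption~\ref{a.N} there is a profile $\phi$. Suppose that its exponent satisfies $p>2\alpha$.
\begin{enumerate}
\item[(i)] For every target $f$ there is a solution $U$ of \eqref{e.pde} in $\R^d\times(0,\infty)$, with $c\Phi\le U\le C\Phi$, such that
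\begin{equation}\label{e.main}
\lim_{n\to\infty}n^\alpha\sup_{x\in\Lambda_n}|T^nf(x)-U(x,n)|=0.
\end{equation}
The map $s\mapsto e^{\alpha s}U(e^{s/2}\,\cdot\,,e^s)$ is almost periodic from $\R$ to $\BUC$.
\item[(ii)] The same holds for $w(\cdot,n)$ in place of $T^nf$, for all but countably many $\delta>\delta_0$. If $H$ is discrete, it holds for all $\delta>\delta_0$.
\item[(iii)] If $\cA$ is isotropic, or contains $0$, or consists of positive definite matrices, then $U=L\Phi$ for a constant $L>0$, in both (i) and (ii).
\end{enumerate}
\end{theorem}

On the region $|x|\le r\sqrt n$, \eqref{e.main} says that $T^nf(x)/U(x,n)\to1$ uniformly. Thus (iii) is the local limit theorem proposed after \cite[Theorem 2.7]{AZ}, stated on cosets and extended to degenerate controls.

The first step of the proof needs only a profile, and not Assumption~\ref{a.N}. It already contains \cite[Theorem 2.7]{AZ}.

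\begin{theorem}\label{t.bounds}
Suppose that there is a profile with exponent $\alpha<p/2$. Let $f$ be a target, or $f=\mathbf 1_{\overline B_\delta}$ with $\delta>\delta_0$. There are $c,C,\theta>0$ such that, for large $n$ and $x\in\Lambda_n$,
\[
c\Phi(x,n)-Cn^{-\alpha-\theta}\le T^nf(x)\le C\Phi(x,n)+Cn^{-\alpha-\theta}.
\]
The upper bound holds on all of $\R^d$ and for every $\delta$. So does the lower bound for $w$, whenever $w$ satisfies the reachability condition \cite[Assumption 2.6(i)]{AZ}. Moreover,
\begin{equation}\label{e.stab}
T^n\bigl[(1+|\cdot|)^{-p}\bigr]\le Cn^{-\alpha}\qquad(n\ge1).
\end{equation}
\end{theorem}

Applying this theorem to the Gaussian laws with covariances in $\cA$ shows that all profiles have the same exponent.

\begin{proof}[Proof of Corollary~\ref{c.norm}]
Here $H=\R^d$, and $\cA=\{A\ge0:\Tr A=\lambda\}$ is isotropic and not exceptional. As observed in \cite{AZ}, $e^{-|y|^2/(2\lambda)}$ is a profile with $\alpha=1/2$. So Theorem~\ref{t.main} applies, and we need only remove the countable set of excluded radii.

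Fix $r\in(\sqrt\lambda,1)$ and put $b:=\lambda/r^2<1$. If $X\sim\rho\in\cP$, then $\P(|X|>r)\le b$. For small $h$, the variable $\widetilde X:=X-h\mathbf 1_{\{|X|\le r\}}$ lies in $\overline B_1$, and $(\E\widetilde X,\E|\widetilde X|^2)=(0,\lambda)+O(|h|)$. The point $(0,\lambda)$ is interior to the set $\{(m,s):|m|^2\le s\le1\}$ of moment pairs of laws on $\overline B_1$. Hence some $\rho'\in\cP$ dominates $1-C|h|$ times the law of $\widetilde X$. For Borel $g$ with $0\le g\le1$ this gives
\[
|Tg-Tg(\cdot+h)|\le C|h|+b\sup|g-g(\cdot+h)|.
\]
The functions $w(\cdot,k)$ are upper semicontinuous, since $\cP$ is compact. By iteration, $|w(x,k)-w(y,k)|\le b^k+C_0|x-y|$ for all $x,y,k$.

Let $g_k(x):=\inf_y\{w(y,k)+C_0|x-y|\}$. This function is Lipschitz and nonnegative, and
\[
0\le w(\cdot,k)-g_k\le b^k\mathbf 1_{\overline B_{k+\delta}}.
\]
It is a target for large $k$, because $w(0,k)\ge ck^{-1/2}$. By \eqref{e.stab} and Theorem~\ref{t.main}, there are constants $L_k$ with
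\[
\limsup_{n\to\infty}\sup_x\bigl|\sqrt n\,w(x,n)-L_ke^{-|x|^2/(2\lambda n)}\bigr|\le Cb^k(1+k+\delta)^p.
\]
So $(L_k)$ is a Cauchy sequence, and its limit $L$ has the required property. It is positive by Theorem~\ref{t.bounds}.
\end{proof}

\subsection{The role of the hypotheses}

Assumption~\ref{a.N} cannot be replaced by a lower bound on $\E|X|^2$. Let $d=3$, let $\mu$ be uniform on $[-1,1]$, and let $\cP$ consist of $\mu^{\otimes3}$ and the copy of $\mu$ on the first axis. Then $w(0,n)\ge cn^{-1/2}$. The first coordinate is an uncontrolled walk, and the other two follow an independent planar walk, with pauses. Started at distance $\sqrt n$, that planar walk visits a fixed disc within $n$ steps with probability $o(1)$. Hence $w(\sqrt n\,e_2,n)=o(n^{-1/2})$.

The moment threshold $2\alpha$ cannot be lowered. Suppose that $2<p<2\alpha$. For each $v$ with $|v|\ge K$, where $K$ is large, add to $\cP$ the law which puts mass $\frac12|v|^{-p}$ at each of $\pm v$ and is otherwise a centered Gaussian, chosen so that the total covariance is $A_0$. The set $\cA$ is unchanged and the $p$th moments stay bounded. Using one of these laws $n-1$ times and then trying to jump to the origin gives $w(0,n)\ge cn^{-p/2}\gg n^{-\alpha}$.

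\section{Proof of Theorem~\ref{t.bounds}}\label{s.bounds}

As in \cite{AZ}, we compare the value function with a multiple of the profile plus a correction with heavier tails. Since the profile is rough, we make the comparison over geometric blocks of time rather than step by step.

The first lemma is a known type of error estimate. We include its proof, which is Krylov's mollification argument \cite{K2}; see also \cite{HL}. We write $\|g\|_{C^\gamma}$ for the supremum norm plus the H\"older seminorm.

\begin{lemma}\label{l.clt}
For $\gamma\in(0,1]$ and $M\ge1$ there are $\kappa,C>0$ such that, if $k\le Mn$, then
\[
\bigl\|T^k[g(\cdot/\sqrt n)]-S_k[g(\cdot/\sqrt n)]\bigr\|_\infty\le Cn^{-\kappa}\|g\|_{C^\gamma}.
\]
\end{lemma}

\begin{proof}
Put $p':=\min\{p,3\}$. Let $f$ be bounded and $1$-Lipschitz, and set $u(\cdot,t):=S_tf$ and $v(\cdot,t):=T^{\lfloor t\rfloor}f$. Both functions are $1$-Lipschitz in $x$ and vary by at most $C\sqrt{1+s}$ over a time interval of length $s$.

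For $r\ge1$, let $u^r$ and $v^r$ be their averages over $B_r(x)\times(t,t+r^2)$ against a rescaled smooth probability density. Then $|u^r-u|+|v^r-v|\le Cr$. For $\psi\in\{u^r,v^r\}$ and $j+l\ge1$ we have $|\partial_t^jD^l\psi|\le Cr^{1-l-2j}$. The second order Taylor remainder in space is at most $C\min\{r^{-1}|X|^2,r^{-2}|X|^3\}\le Cr^{1-p'}|X|^{p'}$. Therefore
\[
\psi(\cdot,t+1)-T\psi(\cdot,t)=\partial_t\psi+F(D^2\psi)+O(r^{1-p'}).
\]
Averaging preserves the inequality associated with each constant control. Thus $\partial_tu^r+F(D^2u^r)\ge0$ and $v^r(\cdot,t+1)\ge Tv^r(\cdot,t)$. After adding $Cr+Cr^{1-p'}t$, the function $u^r$ is a supersolution of the discrete problem and $v^r$ is a supersolution of \eqref{e.pde}, and both lie above $f$ initially. Comparison gives $|T^kf-S_kf|\le C(r+kr^{1-p'})$, which is $Ck^{1/p'}$ for $r=k^{1/p'}$.

If $\|g\|_{C^\gamma}\le1$, approximate $g$ within $\eps^\gamma$ by a function with Lipschitz constant $C\eps^{\gamma-1}$. The choice $\eps=n^{1/p'-1/2}$ proves the lemma with $\kappa=\gamma(1/2-1/p')$.
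\end{proof}

The next lemma replaces the reachability assumption. Let $\Sigma_n$ be the set of sums of exactly $n$ elements of $\Sigma$. Each such sum lies in the support of a convolution of $n$ laws from $\cP$.

\begin{lemma}\label{l.reach}
There is $c>0$ such that, for each $\eps>0$ and all large $n$, every $y\in na+H$ with $|y|\le cn$ is within $\eps$ of $\Sigma_n$.
\end{lemma}

\begin{proof}
A linear form that is nonnegative on $\Sigma$ vanishes on $\Sigma$, by centering, and so is zero. Thus the convex hull of some finite subset of $\Sigma$ contains a ball $\overline B_{2c}$. Rounding convex combinations shows that every $y$ with $|y|\le2cn$ is within a fixed distance $C_0$ of a point of $\Sigma_n$.

The set $\bigcup_l(\Sigma_l-\Sigma_l)$ is dense in $H$. Choose $l$ and $b_i,b_i'\in\Sigma_l$, $1\le i\le I$, so that the points $h_i:=b_i-b_i'$ form an $\eps$-net for $H\cap\overline B_{C_0}$. With $b:=\sum_ib_i'$ we have $b+h_i\in\Sigma_{Il}$ for all $i$. For large $n$ and $y$ as in the statement, there is $y'\in\Sigma_{n-Il}$ with $y-b-y'\in H\cap\overline B_{C_0}$. Hence $y$ is within $\eps$ of some $y'+b+h_i\in\Sigma_n$.
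\end{proof}

Now let $\phi$ be a profile, and fix $q\in(2\alpha,p)$. Put
\[
W_r(y):=(1+|y|)^{-r},\qquad W:=W_q,\qquad \|g\|:=\sup|g|/W .
\]
For integers $1\le n\le n'$ and for $s\ge0$, define
\begin{equation}\label{e.R}
T_{n,n'}g(y):=(n'/n)^\alpha\,T^{n'-n}[g(\cdot/\sqrt n)](\sqrt{n'}y),\qquad
R_sg(y):=e^{\alpha s}S_{e^s-1}g(e^{s/2}y).
\end{equation}
Then $T_{n',n''}T_{n,n'}=T_{n,n''}$, the family $(R_s)$ is a semigroup, and $R_s\phi=\phi$. Replacing $T^{n'-n}$ by $S_{n'-n}$ in the first formula gives $R_{\log(n'/n)}$.

\begin{lemma}\label{l.stab}
There are $C,\theta>0$ such that
\begin{equation}\label{e.W}
T_{n,n'}W\le C\bigl(\phi+(n/n')^\theta W\bigr),\qquad R_sW\le C(\phi+e^{-\theta s}W).
\end{equation}
Suppose also that $g/\phi$ is bounded and $\sup_{s\ge0}\|R_sg\|_{C^\gamma}<\infty$ for some $\gamma>0$. Then, with $C,\theta>0$ depending on $g$,
\begin{equation}\label{e.shadow}
|T_{n,n'}g-R_{\log(n'/n)}g|\le Cn^{-\theta}\bigl(\phi+(n/n')^\theta W\bigr).
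\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. One block of time.} The displacement exceeds $\sqrt{n'}|y|/2$ with probability at most $CW_p(y)$. Hence, for $r\in\{q,p\}$,
\begin{equation}\label{e.tail}
T_{n,n'}W_r(y)\le(n'/n)^\alpha\bigl[W_r(\tfrac12\sqrt{n'/n}\,y)+CW_p(y)\bigr],
\end{equation}
and the same holds for $R_{\log(n'/n)}$. Fix an integer $M\ge2$ with $4^qM^{\alpha-q/2}\le1/8$. For $n'=Mn$ and $r=q$, the right side is at most $W(y)/4$ outside a fixed ball. Since $\phi>0$,
\begin{equation}\label{e.drift}
T_{n,Mn}W\le\tfrac14W+C_1\phi,\qquad R_{\log M}W\le\tfrac14W+C_1\phi .
\end{equation}
If $\|g\|_{C^\gamma}\le1$, $|g|\le W_p$ and $n'\le Mn$, then Lemma~\ref{l.clt} and \eqref{e.tail} give
\begin{equation}\label{e.block}
|T_{n,n'}g-R_{\log(n'/n)}g|\le C\min\{n^{-\kappa},W_p\}\le Cn^{-\kappa'}W,\qquad\kappa':=\kappa(1-q/p).
\end{equation}

\emph{Step 2. Proof of \eqref{e.W}.} Let $n_j:=M^jn$. By \eqref{e.drift}, and \eqref{e.block} applied to a multiple of $\phi$, we have $T_{n,n_j}W\le a_j\phi+b_jW$, where $a_0=0$, $b_0=1$ and
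\[
a_{j+1}=a_j+C_1b_j,\qquad b_{j+1}=\tfrac14b_j+CM^{-\kappa'j}a_j .
\]
The quantity $a_j+2C_1b_j$ grows at step $j$ by a factor of at most $1+CM^{-\kappa'j}$. It is therefore bounded, and then $b_j$ decays geometrically. A final incomplete block is handled by \eqref{e.tail} and \eqref{e.block}. The proof for $R_s$ is the same, without the error terms.

\emph{Step 3. Proof of \eqref{e.shadow}.} Now let $n_j:=\min\{M^jn,n'\}$. Apply \eqref{e.block} to $R_{\log(n_j/n)}g$ and telescope. The left side of \eqref{e.shadow} is at most
\[
C\sum_{j:\,n_j<n'}n_j^{-\kappa'}\,T_{n_{j+1},n'}W .
\]
Insert \eqref{e.W}, with $\theta$ reduced so that $\theta<\kappa'$, and sum the geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bounds}]
Set $f_n(y):=n^\alpha T^nf(\sqrt ny)$ and $\Gamma_n:=\Lambda_n/\sqrt n$, so that $f_n=T_{N,n}f_N$. As in \eqref{e.tail}, $TW\le CW$. So \eqref{e.W} gives $f_n\le C\phi+Cn^{-\theta}W$ on $\R^d$ whenever $f\le CW$. This proves the upper bound and \eqref{e.stab}.

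For the lower bound we may assume that $f$ is a target, since $\mathbf 1_{\overline B_\delta}$ dominates one. Given $\eta>0$, choose $K$ with $\phi\le\eta W$ outside $B_K$. By Lemma~\ref{l.reach}, for all large $N$ the continuous function $f_N$ is positive on the compact set $\Gamma_N\cap\overline B_K$. Hence $f_N\ge c_N(\phi-\eta W)$ on $\Gamma_N$, with $c_N>0$. By Lemma~\ref{l.stab}, for $n\ge N$,
\[
f_n\ge c_N\bigl[\phi-C(N^{-\theta}+\eta)\bigl(\phi+(N/n)^\theta W\bigr)\bigr]\quad\text{on }\Gamma_n,
\]
where $C$ does not depend on $\eta$ or $N$. Taking $\eta$ small and then $N$ large, we obtain
\begin{equation}\label{e.two}
c\phi-Cn^{-\theta}W\le f_n\le C\phi+Cn^{-\theta}W\quad\text{on }\Gamma_n .
\end{equation}
The reachability condition of \cite{AZ} implies that $\inf_{|x|\le K\sqrt N}w(x,N)>0$ for large $N$. Under that condition the same argument applies with $\R^d$ in place of $\Gamma_n$.
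\end{proof}

\section{Regularity of the value function}\label{s.reg}

In this section Assumption~\ref{a.N} is in force. We need equicontinuity of the functions $f_n$. Discrete estimates of Krylov--Safonov type, such as those in \cite{KT,ABP}, require ellipticity. We use a coupling instead; see \cite{LP} for coupling proofs of regularity in stochastic games.

The idea is that any strategy uses nearly the same law on a fixed fraction of its steps. A second controller, starting nearby, spends those steps on closing the gap and copies all the others.

We replace $\cP$ by its closure in the quadratic Wasserstein distance, which is compact because $p>2$. This does not change $H$, $\cA$, or the action of $T$ on $\BUC$. The coupling in the next lemma is not required to be adapted.

\begin{lemma}\label{l.couple}
Fix $\eps\in(0,1]$ and $\rho\in\cP$. There exist $\eta>0$, $\beta\in(0,1/2]$ and a Borel function $0\le\Psi(h)\le C(1+|h|)^{2\beta}$ with the following property. For each $h\in H$ with $|h|>\eps$, there are $N\ge1$ and a coupling of the displacement $Y$ of an $N$-step controlled martingale with independent $\xi_1,\dots,\xi_N\sim\rho$, such that
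\begin{equation}\label{e.lyap}
\E\Psi(D)\le\Psi(h)-N^\beta,\qquad D:=h+Y-\sum_{i\le N}\xi_i-\mathcal E,
\end{equation}
for every random vector $\mathcal E$, on any extension of the probability space, with $\E|\mathcal E|^2\le\eta^2N$.
\end{lemma}

\begin{proof}
\emph{Step 1. Coupling at large distances.} Let $l:=\lceil|h|^2\rceil$ and $N:=2l$. We claim that there is $c_0>0$ such that, for every $\sigma\in(0,1/2)$ and all $|h|\ge K(\sigma)>1$, some coupling satisfies
\begin{equation}\label{e.near}
\P\Bigl(\bigl|h+Y-\textstyle\sum_i\xi_i\bigr|\le\sigma|h|\Bigr)\ge c_0 .
\end{equation}
Let $A$ be the covariance of $\rho$, let $V$ be its range, and let $4c_1$ be the infimum in \eqref{e.N}. Put $\sigma':=\sigma/6$. By Lemma~\ref{l.clt}, for large $|h|$ there is an $l$-step displacement $Y'$ such that $\zeta:=(h+Y')/\sqrt l$ is within $\sigma'$ of $V$ with probability at least $2c_1$. By Chebyshev's inequality, with probability at least $c_1$ we also have $|\zeta|\le C_2$, where $C_2$ does not depend on $\sigma$. Let $\zeta'$ be the projection of $\zeta$ onto $V$ on this event, and $\zeta':=\zeta$ otherwise.

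Let $Y$ be $Y'$ followed by $l$ independent steps of law $\rho$. Let $G\sim\mathcal N(0,A)$ be independent of $\zeta$. The laws of $\zeta'+G$ and $\sqrt2G$ both dominate $2c_0$ times the uniform probability on the unit ball of $V$, with $c_0>0$ independent of $\sigma$. (If $V=\{0\}$, this is a point mass.) So they can be coupled to agree with probability at least $2c_0$.

By the central limit theorem, for large $l$ we can couple $(h+Y)/\sqrt l$ within $2\sigma'$ of $\zeta'+G$, and $\sum_i\xi_i/\sqrt l$ within $\sigma'$ of $\sqrt2G$, each with failure probability at most $c_0/2$. Glue the three couplings and sample the $\xi_i$ given their sum. Since $3\sigma'\sqrt l\le\sigma|h|$, this proves \eqref{e.near}.

\emph{Step 2. Contraction of a small moment.} For $\eta\le1$ we have $\E|D|^2\le C|h|^2$, with $C$ independent of $\sigma$. If $\eta$ is small in terms of $\sigma$, then $\P(|D|\le2\sigma|h|)\ge c_0/2$. So $Q:=\max\{|D|/|h|,2\sigma\}$ satisfies
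\[
\E\log Q\le\tfrac12c_0\log(2\sigma)+C\le-2,
\]
once $\sigma$ is fixed small enough. This also fixes $K$. For $0<b\le1$ we have $Q^b\le1+b\log Q+b^2(\log Q)^2\max\{1,Q\}$, so $\E Q^b\le1-2b+Cb^2$. Thus, for a small $\beta>0$,
\begin{equation}\label{e.far}
\E|D|^{2\beta}\le(1-2\beta)|h|^{2\beta}\qquad(|h|\ge K).
\end{equation}

\emph{Step 3. Bounded distances.} The support of $\rho^{*N}$ contains a point $y\in Na+H$ with $|y|\le C\sqrt N$. By Lemma~\ref{l.reach}, for one large $N=N_0$ and all $h\in H\cap\overline B_K$, the point $y-h$ is within $\eps/4$ of $\Sigma_N$. Hence, for some $Y$ independent of the $\xi_i$, the event $|h+Y-\sum_i\xi_i|<\eps/2$ has positive probability.

For fixed $Y$ this probability is lower semicontinuous in $h$. By compactness it can be made at least $2c_2>0$ for all these $h$. After reducing $\eta$, we obtain
\begin{equation}\label{e.close}
\P(|D|\le\eps)\ge c_2,\qquad\E|D|^{2\beta}\le C_3\qquad(h\in H,\ |h|<K).
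\end{equation}

Finally set $\Psi(h):=C_4\bigl(|h|^{2\beta}+(C_3+1)/c_2\bigr)\mathbf 1_{\{|h|>\eps\}}$. By \eqref{e.far}, $\Psi(h)-\E\Psi(D)\ge2\beta C_4|h|^{2\beta}$ when $|h|\ge K$, and there $N\le4|h|^2$. By \eqref{e.close}, $\Psi(h)-\E\Psi(D)\ge C_4$ when $\eps<|h|<K$, and there $N=N_0$. So \eqref{e.lyap} holds for large $C_4$.
\end{proof}

\begin{lemma}\label{l.harnack}
For each $\eps\in(0,1]$ there are $m,C\ge1$ with the following property. Let $f,g\in\BUC$ take values in $[0,1]$, with $g(y)\le f(y')$ whenever $|y-y'|\le\eps$. If $x\in\R^d$, $h\in H$ and $n\ge C(1+|h|)^2$, then
\[
T^ng(x)\le m\,T^nf(x+h)+\tfrac12 .
\]
\end{lemma}

\begin{proof}
Cover $\cP$ by Wasserstein balls $\mathcal U_1,\dots,\mathcal U_m$, each having the radius $\eta$ that Lemma~\ref{l.couple} assigns to its center. Fix a Borel feedback control which depends on the position and on the number of remaining steps, and which takes finitely many values. Such controls come arbitrarily close to the value $T^ng(x)$, because $\cP$ is compact and the functions $T^kg$ have a common modulus of continuity.

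\emph{Step 1. Reduction to one ball.} Fix one of the balls, with center $\rho$ and associated $\eta,\beta,\Psi$. Call a step \emph{active} if its law belongs to this ball. For the controlled chain $X$ started at $x$ with $k$ steps remaining, put
\[
G(x,k,j):=\E\bigl[g(X_k);\ \text{at least $j$ steps are active}\bigr].
\]
We claim that for all $x$, $k\ge0$, $j\ge1$ and $h\in H$,
\begin{equation}\label{e.claim}
T^kf(x+h)\ge G(x,k,j)-\Psi(h)j^{-\beta}.
\end{equation}
Every path of length $n$ has at least $j=\lceil n/m\rceil$ active steps for one of the balls. So summing \eqref{e.claim} over the balls gives
\[
\E g(X_n)\le m\,T^nf(x+h)+\sum_{i\le m}\Psi_i(h)j^{-\beta_i},
\]
and the lemma follows.

We prove \eqref{e.claim} by induction on $j$. If $|h|\le\eps$, then $T^kf(x+h)\ge T^kg(x)\ge G(x,k,j)$. If $k<j$ or $\Psi(h)\ge j^\beta$, the right side of \eqref{e.claim} is nonpositive. In the remaining case, take $N,Y,\xi_1,\dots,\xi_N$ from Lemma~\ref{l.couple}. Since $N^\beta\le\Psi(h)<j^\beta$, we have $N<j\le k$. In particular, this case does not occur for $j=1$.

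\emph{Step 2. Construction of the chain.} Let $(\omega_i)$ and $(\omega_i')$ be independent uniform variables, independent of $(Y,\xi)$. Generate the $i$th active step $\Delta_i$ from its prescribed law and $(\xi_i,\omega_i)$, using an optimal Wasserstein coupling of that law with $\rho$. Generate the $i$th inactive step from its prescribed law and $\omega_i'$. Stop at time $\tau\wedge k$, where $\tau$ is the time of the $N$th active step, and $\tau=\infty$ if there is none.

At each time, the next unused $(\xi_i,\omega_i)$ and the next unused $\omega_i'$ are independent of the variables already used. So the chain has the correct law. Moreover, the sum $\mathcal E$ of $\Delta_i-\xi_i$ over the active steps taken is a sum of martingale differences, and $\E|\mathcal E|^2\le\eta^2N$. Define $D$ by \eqref{e.lyap}; then $D\in H$ almost surely. Writing $I_l$ for the sum of the first $l$ inactive steps, we have
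\begin{equation}\label{e.reorder}
x+h+Y+I_{\tau-N}=X_\tau+D\quad\text{on }\{\tau\le k\}.
\end{equation}

\emph{Step 3. Reordering the steps.} Let $\mathcal G_l$ be generated by $Y$, all the $\xi_i$ and $\omega_i$, and $\omega_1',\dots,\omega_l'$. It determines the chain until the $(l+1)$st inactive step is called for. Hence the number $J$ of inactive steps taken is a $(\mathcal G_l)$-stopping time. On $\{J>l\}$, the conditional law of $I_{l+1}-I_l$ given $\mathcal G_l$ belongs to $\cP$.

It follows that $T^{k-N-l}f(x+h+Y+I_l)$, stopped at $J\wedge(k-N)$, is a nonnegative supermartingale. On $\{\tau\le k\}$ we have $J=\tau-N\le k-N$. Since $Y$ is an $N$-step displacement, \eqref{e.reorder} gives
\[
T^kf(x+h)\ge\E\,T^{k-N}f(x+h+Y)\ge\E\bigl[T^{k-\tau}f(X_\tau+D);\ \tau\le k\bigr].
\]
Now use the induction hypothesis for $j-N$, the Markov property and \eqref{e.lyap}:
\[
T^kf(x+h)\ge G(x,k,j)-\frac{\Psi(h)-N^\beta}{(j-N)^\beta}.
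\]
Since $(j-N)^\beta\ge j^\beta-N^\beta$ and $N^\beta\le\Psi(h)<j^\beta$, the last fraction is at most $\Psi(h)j^{-\beta}$. This proves \eqref{e.claim}.
\end{proof}

Write $\mu_\eps(f):=\sup\{|f(y)-f(y')|:|y-y'|\le\eps\}$.

\begin{lemma}\label{l.holder}
For each $\eps\in(0,1]$ there are $\gamma_\eps\in(0,1]$ and $C_\eps$ such that, for $f\in\BUC$, $h\in H$ and $n\ge1$,
\begin{equation}\label{e.holder}
|T^nf(x+h)-T^nf(x)|\le C_\eps\Bigl(\frac{1+|h|}{\sqrt n}\Bigr)^{\gamma_\eps}\|f\|_\infty+4\mu_\eps(f).
\end{equation}
Moreover, $\|S_1f\|_{C^{\gamma_1}}\le C\|f\|_\infty$.
\end{lemma}

\begin{proof}
For $u\in\BUC$ let $\omega_u(r):=\sup\{|u(x+h)-u(x)|:x\in\R^d,\ h\in H,\ |h|\le r\}$. Neither $\omega_u$ nor $\mu_\eps(u)$ increases under $T$. Subdividing a segment and moving the division points to $H$ shows that $\omega_u(tr)\le3t\,\omega_u(r)$ for $t\ge1$ and $r\ge4r_0$.

Let $r\ge1$, and let $N=N(r)\le Cr^2$ be large enough for Lemma~\ref{l.harnack} to apply to all $|h|\le r$. Let $K\ge\max\{2,4r_0\}$, and put $\omega:=\omega_u(2Kr)$ and $\mu:=\mu_\eps(u)$. Fix $x$, and fix $h\in H$ with $|h|\le r$. Set
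\[
\Gamma:=x+Na+H,\qquad b:=\min_{\Gamma\cap\overline B_{Kr}(x)}u,\qquad\tilde u:=\min\{(u-b)_+,\omega\}.
\]
Then $\tilde u=u-b$ on $\Gamma\cap\overline B_{Kr}(x)$. At the other points $y\in\Gamma$,
\[
|\tilde u(y)-u(y)+b|\le\omega_u(2|y-x|)\le3\omega|y-x|^2/(Kr)^2 .
\]
Therefore $|T^N\tilde u-T^Nu+b|\le C\omega K^{-2}$ at both $x$ and $x+h$.

If $\omega>0$, apply Lemma~\ref{l.harnack} with $f=\tilde u/\omega$ and $g=(\tilde u-\mu)_+/\omega$. This gives $T^N\tilde u(x)-\mu\le m\,T^N\tilde u(x+h)+\omega/2$, which is also true if $\omega=0$. Since $T^N\tilde u\le\omega$,
\[
T^N\tilde u(x)-T^N\tilde u(x+h)\le\Bigl(1-\frac1{2m}\Bigr)\omega+\frac\mu m .
\]
Fixing $K$ large, we conclude that
\[
\omega_{T^Nu}(r)\le\Bigl(1-\frac1{4m}\Bigr)\omega_u(2Kr)+\frac{\mu_\eps(u)}m .
\]
Iterate this over the radii $(2K)^j(1+|h|)$, $0\le j<J$, with $J$ maximal such that the total time used is at most $n$. The result is $\omega_{T^nf}(1+|h|)\le2(1-\frac1{4m})^J\|f\|_\infty+4\mu_\eps(f)$, where $(2K)^J\ge c\sqrt n/(1+|h|)$. This is \eqref{e.holder}.

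For Lipschitz $f$, apply \eqref{e.holder} with $\eps=1$ to $f(\cdot/\sqrt n)$ and let $n\to\infty$. Lemma~\ref{l.clt} yields the estimate for $S_1f$, because $H/\sqrt n$ becomes dense. The general case follows by uniform approximation.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

\subsection{Existence of a profile}

We begin with an argument of Krein--Rutman type, as in \cite{AT}. Let $e_*(y):=e^{-|y|}$, and work in the Banach space of continuous functions with $\|g\|_*:=\sup|g|/e_*<\infty$. Put $Qg(y):=S_{e-1}g(\sqrt e\,y)$. Admissible martingales have uniformly bounded exponential moments, so
\begin{equation}\label{e.Q}
|Qg(y)|\le C\|g\|_*e^{-\sqrt e|y|}.
\end{equation}
Together with sublinearity and Lemma~\ref{l.holder}, this shows that $Q$ is continuous and compact. The control $A_0$ shows that, for nonzero $g\ge0$, we have $Qg>0$ and $\min_{\overline B_1}Qg\ge c\min_{\overline B_1}g$.

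Apply Schauder's theorem to the map $g\mapsto(Qg+\eta e_*)/\|Qg+\eta e_*\|_*$ on the set $\{g\ge0,\ \|g\|_*\le1\}$. We obtain $g_\eta>0$ with $\|g_\eta\|_*=1$ and $Qg_\eta+\eta e_*=\nu_\eta g_\eta$. Taking minima over $\overline B_1$ gives $\nu_\eta\ge c$, and \eqref{e.Q} gives $\nu_\eta\le C$. Along a sequence $\eta\to0$, compactness yields $\phi_1>0$ with $Q\phi_1=e^{-\alpha}\phi_1$. Here $\alpha\ge0$, since $Q$ does not increase the supremum norm.

Define $R_s$ by \eqref{e.R} with this $\alpha$. Then $s\mapsto R_s\phi_1$ has period $1$. So $\psi:=\max_{0\le s\le1}R_s\phi_1$ satisfies $R_s\psi\ge\psi$, and $R_s\psi$ is nondecreasing in $s$. By \eqref{e.Q}, $R_1e_*\le\frac12e_*+C\phi_1$, and therefore $R_ke_*\le Ce_*$ uniformly in the integer $k$. Since $\psi\le Ce_*$, we get $R_s\psi\le Ce_*$ for all $s$.

By Lemma~\ref{l.holder}, the functions $R_s\psi$, $s\ge1$, are uniformly H\"older. They therefore increase uniformly to a H\"older function $\phi$ with $0<\phi\le Ce_*$ and $R_s\phi=\phi$ for all $s$. This is a profile.

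\subsection{Convergence: Proof of parts (i) and (ii)}

We use the notation of Section~\ref{s.bounds}, and write $\|g\|_n:=\sup_{\Gamma_n}|g|/W$. By \eqref{e.W},
\begin{equation}\label{e.lip}
\|T_{N,n}g-T_{N,n}g'\|_n\le C\|g-g'\|_N,\qquad\|R_sg-R_sg'\|\le C\|g-g'\|.
\end{equation}
Let $f$ be a target, and let $\mathcal I$ be the set of continuous $g$ with $c\phi\le g\le C\phi$, where $c,C$ are the constants in \eqref{e.two}. This set is invariant under $R_s$.

\emph{Step 1. The limit set of the continuous problem.} We follow the classical treatment of contraction semigroups \cite{DS}. By Lemma~\ref{l.holder}, and because $\phi=o(W)$ at infinity, the closure $\mathcal K$ of $R_1\mathcal I$ is compact for $\|\cdot\|$. It is also invariant. So $\Omega:=\bigcap_{s\ge0}R_s\mathcal K$ is nonempty and compact, $R_s\Omega=\Omega$, and $\dist(R_sg,\Omega)\to0$ for all $g\in\mathcal I$.

By \eqref{e.lip}, $\sup_{s\ge0}\|R_sg-R_sg'\|$ is a metric equivalent to $\|g-g'\|$, and each $R_s$ is nonexpansive for it. A nonexpansive surjection of a compact metric space onto itself is an isometry. Hence $(R_s)$ extends to a continuous group of isometries of $\Omega$, indexed by $s\in\R$. Its orbits are almost periodic by Bochner's criterion. Since the isometry group of $\Omega$ is compact, there are $s_k\to\infty$ with
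\begin{equation}\label{e.rec}
R_{s_k}v\to v\quad\text{for all }v\in\Omega .
\end{equation}
By continuity in $s$, we may take each $e^{s_k}$ to be an integer.

\emph{Step 2. Compactness of the discrete orbit.} Let $u:=n^\alpha T^{\lfloor n/2\rfloor}f$. Applying \eqref{e.stab} to $f$ and to $|f(\cdot+h)-f|$, we get $\|u\|_\infty\le C$ and $\mu_\eps(u)\le C\mu_\eps(f)$ for $\eps\le1$. By \eqref{e.holder}, for $y,y'\in\Gamma_n$,
\[
|f_n(y)-f_n(y')|\le C_\eps\bigl(n^{-1/2}+|y-y'|\bigr)^{\gamma_\eps}+C\mu_\eps(f).
\]
The last term tends to $0$ with $\eps$, and the sets $\Gamma_n$ become dense. The Arzel\`a--Ascoli argument, with \eqref{e.two} controlling the tails, gives $g\in\mathcal I$ such that $\|f_n-g\|_n\to0$ along a subsequence.

\emph{Step 3. The full sequence.} Fix $\eta>0$. Choose a H\"older function $g'\in\mathcal I$ with $\|g-g'\|\le\eta$, by truncating a Lipschitz approximation between $c\phi$ and $C\phi$. The functions $R_sg'$ are uniformly H\"older: for $s\le1$ by translation invariance of $S_t$, and for $s\ge1$ by Lemma~\ref{l.holder}. So \eqref{e.shadow} applies to $g'$. Taking $N$ large in the subsequence and using \eqref{e.lip}, we find
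\[
\sup_{n\ge N}\|f_n-R_{\log(n/N)}g'\|_n\le C\eta,
\]
with $C$ independent of $\eta$. By Step 1 and \eqref{e.lip}, there is $v_\eta\in\Omega$ with $\limsup_n\|f_n-R_{\log n}v_\eta\|_n\le C\eta$. Any limit point $v=v(f)$ of $v_\eta$ as $\eta\to0$ then satisfies
\begin{equation}\label{e.conv}
\|f_n-R_{\log n}v\|_n\to0 .
\end{equation}
This proves (i), with $U(x,t):=t^{-\alpha}R_{\log t}v(x/\sqrt t)$.

\emph{Step 4. Balls.} If $H$ is discrete, then $\mathbf 1_{\overline B_\delta}$ agrees with a target on $\Lambda_0$. In general, let $f^{r,r'}$ be the radial function which is $1$ on $B_r$, is $0$ outside $B_{r'}$, and is affine in $|x|$ in between. Restrict all radii to a compact subinterval of $(\delta_0,\infty)$. Then the constants in \eqref{e.two}, and hence $\Omega$, can be chosen independently of the radii.

By \eqref{e.rec} and \eqref{e.conv}, $v(f)$ is nondecreasing in $f$. So the monotone limits
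\[
v_\delta^-:=\lim_{\eps\downarrow0}v(f^{\delta-2\eps,\delta-\eps}),\qquad v_\delta^+:=\lim_{\eps\downarrow0}v(f^{\delta+\eps,\delta+2\eps})
\]
exist in the compact set $\Omega$. They satisfy $v_\delta^-\le v_\delta^+\le v_{\delta'}^-$ for $\delta<\delta'$. The open intervals $(\int v_\delta^-,\int v_\delta^+)$ are thus disjoint, and so $v_\delta^-=v_\delta^+$ for all but countably many $\delta$. For such $\delta$, monotonicity of $T$ and \eqref{e.lip} give \eqref{e.conv} for $f=\mathbf 1_{\overline B_\delta}$, with $v=v_\delta^+$. This proves (ii).

\subsection{Identification of the limit: Proof of part (iii)}

Since $c\phi\in\Omega$, it suffices to show that all elements of $\Omega$ are proportional. Each $v\in\Omega$ can be approximated in $\|\cdot\|$ by continuous, compactly supported $g\ge0$. By \eqref{e.lip} and \eqref{e.rec},
\begin{equation}\label{e.approx}
\limsup_k\|R_{s_k}g-v\|\le C\|g-v\|.
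\end{equation}
In particular, we are done if, for all such $g$, $R_sg$ converges pointwise to a multiple of one fixed function. If all matrices in $\cA$ are positive definite, then $F$ is uniformly elliptic, and this convergence is \cite[Theorem 1.2]{AT}.

\emph{The case $0\in\cA$.} Here $\Phi(0,t)$ is nondecreasing, so $\alpha=0$. Write $\chi_\eps:=\chi_{\{0\},\eps}$, and let $\pi$ be the decreasing limit of $S_1\chi_\eps$ as $\eps\downarrow0$. By scaling and Lemma~\ref{l.holder}, $R_s[\chi_\eps(\cdot-x_0)]\to\pi$ pointwise, for all $\eps>0$ and $x_0$. Suppose that $g$ attains its maximum $b>0$ at $x_0$. For $0<\eta<b$ and small $\eps$,
\[
(b-\eta)\chi_\eps(\cdot-x_0)\le g\le(b+\eta)\chi_{1/\eps}.
\]
Hence $R_sg\to b\pi$, as required.

\emph{The isotropic case.} We may assume that $0\notin\cA$. In place of the strong maximum principle, we use the fact that two continuous real processes cannot exchange order without meeting.

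\emph{Step 1. Elements of $\Omega$ are radial.} We use Alexandrov reflection. Let $g\ge0$ be supported in $B_r$, and suppose that $|x'|\ge|x|+2r$. The hyperplane bisecting $x$ and $x'$ is at distance at least $r$ from the origin, and $g$ vanishes on the side containing $x'$. By isotropy, the reflection of $S_tg$ in this hyperplane solves \eqref{e.pde}. Both solutions vanish at infinity, so comparison in that half-space gives $S_tg(x')\le S_tg(x)$. By \eqref{e.approx}, every $v\in\Omega$ satisfies $v(y')\le v(y)$ for $|y'|>|y|$. Being continuous, $v$ is radial. In particular, so is $\phi$.

\emph{Step 2. The extrema of $v/\phi$ are attained.} Let $m_+:=\sup v/\phi$ and $m_-:=\inf v/\phi$. Suppose that $v<m_+\phi$ everywhere, and let $\eta>0$. Since $\phi\le\eta W$ outside a ball, there is $b\in(0,m_+)$ with $v\le(m_+-b)\phi+b\eta W$. By \eqref{e.W} and \eqref{e.rec}, $v\le(m_+-b+Cb\eta)\phi$. This is a contradiction if $C\eta<1$. The argument for $m_-$ is the same, starting from $v\ge(m_-+b)\phi-b\eta W$. So $v(x_\pm)=m_\pm\phi(x_\pm)$ for some points $x_\pm$.

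\emph{Step 3. Optimal processes stay in the contact sets.} Let $U(x,t):=t^{-\alpha}R_{\log t}v(x/\sqrt t)$. By comparison and \eqref{e.rec}, $m_-\Phi\le U\le m_+\Phi$ for all $t>0$.

Under any admissible law, $\E U(x_++Z_t,1-t)$ is nonincreasing in $t\in[0,1)$. For each $t$, the laws for which it equals $U(x_+,1)$ form a nonempty compact set, and these sets are nested. So there is a process $X^+=x_++Z$ for which this expectation is constant. Then
\[
0\le\E(m_+\Phi-U)(X_t^+,1-t)\le m_+\Phi(x_+,1)-U(x_+,1)=0 .
\]
In the same way, choose $X^-$ from $x_-$ with $\E\Phi(X^-_t,1-t)$ constant, and consider $U-m_-\Phi$. By continuity we obtain, almost surely,
\begin{equation}\label{e.contact}
U(X_t^\pm,1-t)=m_\pm\Phi(X_t^\pm,1-t)\quad\text{for all }t<1 .
\end{equation}
For both processes, $\E\Phi(X_t^\pm,1-t)$ is a positive constant. As $t\uparrow1$, $\Phi(\cdot,1-t)\to0$ uniformly outside $B_\eps$, so $\P(|X_t^\pm|<\eps)>0$ for $t$ near $1$. The conditional Chebyshev inequality then gives
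\begin{equation}\label{e.supp}
\P(|X_1^\pm|<2\eps)>0\quad\text{for every }\eps>0 .
\end{equation}

\emph{Step 4. Conclusion.} Take $X^+$ and $X^-$ independent, and suppose that $m_-<m_+$. Since $U/\Phi$ is radial, \eqref{e.contact} shows that $|X_t^+|\ne|X_t^-|$ for all $t<1$. So their initial order is preserved; say $|X_1^+|\le|X_1^-|$ almost surely, the other case being symmetric. Independence and \eqref{e.supp} force $X_1^+=0$ almost surely. This contradicts $\E|X_1^+|^2\ge\min_{A\in\cA}\Tr A>0$. Hence $m_-=m_+$, and Theorem~\ref{t.main} is proved. \qed

\section{Checking the assumption}\label{s.check}

\begin{lemma}\label{l.barrier}
Let $V\ne\R^d$ be the range of a matrix in $\cA$. Suppose that $\ell\in C^2(\R^d\setminus V)$ is invariant under translations by $V$, satisfies $\ell(tx)=\ell(x)+\log t$ for $t>0$, and
\[
\min_{A\in\cA}\Tr(AD^2\ell)<0\quad\text{in }\R^d\setminus V .
\]
Then \eqref{e.N} holds for $V$.
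\end{lemma}

\begin{proof}
Let $\psi:=e^{\gamma\ell}$, extended by $0$ on $V$. Then $D^2\psi=\gamma\psi(D^2\ell+\gamma D\ell\otimes D\ell)$. By compactness of the unit sphere of $V^\perp$ and homogeneity, for small $\gamma\in(0,1)$ there is $c>0$ with $\min_A\Tr(AD^2\psi)<-2c$ on $\{0<\psi\le1\}$. So $ct-\psi(x)$ is a strict subsolution of \eqref{e.pde} in $\{0<\psi<1\}\times(0,1/c]$, a region which is bounded modulo $V$.

This subsolution is nonpositive where $t=0$ or $\psi=1$, and it is at most $1$ on $V$. The solution $S_t\chi_{V,\eps}$ is nonnegative and invariant under translations by $V$. It equals $1$ on $V$, because the controller can stay in $V$. By comparison, $S_{1/c}\chi_{V,\eps}\ge1-\psi$ for every $\eps$. This is a uniform lower bound near the origin.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.check}]
Let $V$ be the range of $A\in\cA$. We may assume that $V\ne\R^d$. Let $\Pi$ be the orthogonal projection onto $V^\perp$. For $\ell(x)=\log|\Pi x|$ and $e=\Pi x/|\Pi x|$,
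\begin{equation}\label{e.log}
|\Pi x|^2\Tr(A'D^2\ell(x))=\Tr(\Pi A')-2e\cdot A'e .
\end{equation}

(i) If $\dim V=d-1$, then \eqref{e.log} is negative for $A'=A_0$, and Lemma~\ref{l.barrier} applies.

(ii) Choose a basis from the ranges of the rank one matrices. Move one coordinate at a time until it vanishes. From $\overline B_1$, this reaches the origin before time $1$ with probability bounded below. Afterwards use $A$ to stay in $V$.

(iii) Suppose that $\cA$ is isotropic and $A\ne0$. Given a unit vector $e\perp V$, let $O$ be the reflection exchanging $e$ with a unit vector $v\in V$. Then $A':=OAO\in\cA$ satisfies $\Pi A'\Pi=(v\cdot Av)\,e\otimes e$, so \eqref{e.log} is negative. If $A=0$, then some matrix in $\cA$ has $2\lambda_{\max}>\Tr$, since $\cA$ is not exceptional. Rotating its top eigenvector to $e$ again makes \eqref{e.log} negative.

For $d\le2$, the only case not covered by the argument for (i) is $d=2$ and $A=0$. Since $\cA$ is not exceptional, it contains a matrix $A_1$ not proportional to $A_0$. After a linear change of variables, $A_0=I_2$ and $A_1=\operatorname{diag}(a_1,a_2)$ with $a_1>a_2$. In polar coordinates $(r,\vartheta)$,
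\[
\Tr(A_1D^2\log r)=-(a_1-a_2)r^{-2}\cos2\vartheta .
\]
Choose a smooth $2\pi$-periodic function $g$ with $g''<0$ for $\pi/8\le|\vartheta|\le\pi$, and put $\ell:=\log r+\eta g(\vartheta)$. For small $\eta>0$ we have $\Tr(A_1D^2\ell)<0$ where $|\vartheta|\le\pi/8$. Elsewhere $\Tr(A_0D^2\ell)=\eta g''/r^2<0$. So Lemma~\ref{l.barrier} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.dich}]
If $\cA$ is not exceptional, apply Proposition~\ref{p.check} and Theorems~\ref{t.main} and~\ref{t.bounds}, with $L(s):=e^{\alpha s}U(0,e^s)$.

Suppose that $\cA$ is exceptional. Since $0\in\cA$, we have $\inf_{\rho\in\cP}\E_\rho|X|^2=0$, and so $w(0,n)=1$ for all $n$. After a linear change of variables in the planar case, $2\lambda_{\max}(A)\le\Tr A$ for all $A\in\cA$. Let $|x|=1$. By \eqref{e.log}, under every admissible law, $\log|x+Z_t|$ stopped on reaching $\overline B_\eps$ is a submartingale. Hence $S_1\chi_{\{0\},\eps}(x)\le C/\log(1/\eps)$. By Lemma~\ref{l.clt}, $w(\sqrt n\,x,n)\to0$. No single exponent $\alpha$ is compatible with both facts.
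\end{proof}

\end{document}
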